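# A short proof of Gaussian moderate deviations for random induced subhypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Griffiths, Koch and Secco determined the moderate deviation probabilities of the number of hypergraph edges induced by a random vertex set, in both the uniform and the binomial model. We give a short, self-contained proof without martingales. A single moment bound, obtained by counting spanning trees, shows that the nonlinear part of the edge count is negligible. What remains is a sum of independent variables. The same proof gives the wider range of deviations that those authors suggested.

## 1. Introduction

Fix integers $2\le r\le k$ and a constant $C\ge1$. Let $H=H_N$ be a $k$-uniform hypergraph on $[N]$ with edge weights $w_e\ge0$ and total weight $e(H)$. Write
$$d(J)=\sum_{e\supseteq J}w_e,\qquad \Delta_r=\max_{|J|=r}d(J),\qquad X(B)=\sum_{e\subseteq B}w_e .$$
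Let $\bar d$ and $\sigma^2$ be the mean and variance of the degree $d(v)$ of a uniformly random vertex. Limits are taken as $N\to\infty$, and $f\ll g$ means $f/g\to0$.

Let $p=p_N\in(0,1/2]$. We consider two models of a random set $B\subseteq[N]$, each with a variance parameter $V$.

* **Uniform model.** $B=B_m$ is a uniformly random set of size $m=pN$, and $V=(1-p)p^{2k-1}\sigma^2N$.
* **Binomial model.** $B=B_p$ contains each vertex independently with probability $p$, and $V=(1-p)p^{2k-1}(\bar d^{\,2}+\sigma^2)N$.

In either model put
$$D=X(B)-\mathbb E X(B),\qquad s=p^{k-1/2}N^{r-1/2},\qquad L=p^{(k-1)/(r-1)}N .$$
We ask for which $a=a_N$ both tails satisfy
$$\mathbb P(\pm D\ge a)=\exp\Big(-(1+o(1))\frac{a^2}{2V}\Big).\tag{1}$$

### Previous results

**Theorem A** (Griffiths, Koch and Secco [5]). *If $\Delta_r\le C$ and $\sigma^2\ge N^{2r-2}/C$, then (1) holds in both models whenever*
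$$s\sqrt{\log N}\ll a\ll s\sqrt L=p^{k-1/2+(k-1)/(2r-2)}N^r .$$

The uniform case is their main result, Theorem 1.2. The binomial case is their Theorem 1.1, stated there for $a=\delta p^ke(H)$ with $\sqrt{\log N/(pN)}\ll\delta\ll p^{(k-r)/(2r-2)}$. This is the same range, because $e(H)=\Theta(N^r)$: we have $e(H)\le CN^r$ and $N\sigma^2\le\sum_v d(v)^2\le CN^{r-1}k\,e(H)$.

Remark 1 of [5] suggests that the factor $\sqrt{\log N}$ may be unnecessary, and that the upper limit might be raised as far as $p^{r(2k-1)/(2r-1)}N^r$.

Harel, Mousset and Samotij [6] later treated the upper tail for arithmetic progressions (where $r=2$) in the binomial model with $p\to0$. For $L\to\infty$ they obtain the Gaussian estimate when $s\ll a\ll s^{4/3}\log^{2/3}(1/p)$. Earlier results for progressions are in [1], and results for nearly regular hypergraphs are in [4]. I know of no proof of the full Theorem A other than the original one.

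### What is new

We give a short proof of the following stronger statement.

**Theorem 1.** *In either model, suppose that $\Delta_r\le C$, $V=\Omega(s^2)$ and $L\to\infty$. Then (1) holds whenever*
$$s\ll a\ll s^{2r/(2r-1)}=p^{r(2k-1)/(2r-1)}N^r .$$

**Theorem 1 contains Theorem A.** The hypothesis on $\sigma^2$ gives $V\ge s^2/(2C)$. The range in Theorem A is nonempty only if $L\gg\log N$. Finally, $L\le pN$ gives $s^2=pNL^{2r-2}\ge L^{2r-1}$, so $s\sqrt L\le s^{2r/(2r-1)}$.

The proof in [5] occupies Sections 2–8 of that paper. It uses:

* a martingale representation from [4];
* Janson's inequality and a moment bound for every link hypergraph and its shadows;
* a truncated Azuma–Hoeffding argument;
* concentration of the quadratic variation;
* Freedman's inequality and its converse;
* an optimisation over $|B_p|$ to pass between the models.

The Gaussian upper bound in [6] also rests on a truncated martingale inequality and tail estimates for links.

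Our proof uses none of this martingale or link machinery. It consists of one moment bound (§3), the classical tilting argument for an independent sum (§4), and monotonicity (§5). The only outside facts needed are the inequalities of Markov and Chebyshev, Cayley's formula $n^{n-2}$ for the number of trees on $[n]$, and the central limit theorem for sums of independent indicators whose variance tends to infinity.

### Sources of the ideas

Splitting off the linear part goes back to Hoeffding [7], and was used for moderate deviations of $U$-statistics in [2]. Summing over edges one at a time, as in Lemma 2, follows Janson and Ruciński [8] and also appears in [5]. Counting connected tuples by spanning trees is standard in cluster expansions and cumulant bounds; see [3]. The tilting is Cramér's method.

Schudy and Sviridenko [9] also organise moments of centred polynomials by connected components. Their inequality cannot replace Lemma 3: for unweighted hypergraphs it contains a term $\exp(-\Theta(a^{1/k}))$, which is too large when $r<k$.

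## 2. Set-up

Assume the hypotheses of Theorem 1, and let $N$ be large. The hypotheses are unchanged if $a$ is multiplied by a positive constant, so the lemmas below also apply to such multiples.

A set $J$ with $|J|\le r$ lies in at most $N^{r-|J|}$ sets of size $r$, so $d(J)\le CN^{r-|J|}$. In particular, $e(H)\le CN^r$ and $p^{k-1}d(v)\le CL^{r-1}$. Also
$$s^2=p^kN^rL^{r-1}=pNL^{2r-2},\qquad pN\ge L\to\infty .$$
We use the upper bound on $a$ only through
$$\frac a{s^2}\Big(L+\frac{a^2}{s^2}\Big)^{r-1}\to0. \tag{2}$$
This holds because $a^{2r-1}/s^{2r}\to0$ and $aL^{r-1}/s^2=a/(p^kN^r)\ll p^{(k-r)/(2r-1)}\le1$.

For both models we work with the binomial set $B_p$. Let $\xi_v$ be the indicator of $v\in B_p$, and define
$$Y_e=\prod_{v\in e}\xi_v-p^k-p^{k-1}\sum_{v\in e}(\xi_v-p),\qquad R=\sum_e w_eY_e .$$
With $\mu=p^ke(H)$, we have
$$X(B_p)-\mu=p^{k-1}\sum_v d(v)(\xi_v-p)+R. \tag{3}$$

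## 3. The remainder is negligible

**Lemma 2.** *If $J\subseteq U\subseteq[N]$ and $1\le j=|J|\le r$, then*
$$\sum_{e\supseteq J}w_e\,p^{|e\setminus U|}\le C(L+|U|)^{r-j}.$$

*Proof.* For $j\le i<r$, the edges with $|e\cap U|=i$ contribute at most
$$|U|^{i-j}\cdot CN^{r-i}p^{k-i}\le C|U|^{i-j}L^{r-i},$$
since $\frac{k-i}{r-i}\ge\frac{k-1}{r-1}$. The edges with $|e\cap U|\ge r$ contribute at most $C|U|^{r-j}$. Add these bounds. ∎

**Lemma 3.** *For every fixed $A>0$ and all large $N$, we have $\mathbb P(|R|\ge a)\le\exp(-Aa^2/s^2)$.*

*Proof.* Put $q=2\lceil Aa^2/s^2\rceil$ and $z=3q/a$. Then $q=O(a^2/s^2)$, $z=O(a/s^2)$ and $z^2s^2=O(q)$. We bound $\mathbb E R^q$.

**Reduction to connected tuples.** The *intersection graph* of a tuple of edges $(e_1,\dots,e_n)$, with repetitions allowed, joins $i\ne j$ when $e_i\cap e_j\neq\emptyset$. Let
$$c_n=\sum w_{e_1}\cdots w_{e_n}\,\big|\mathbb E[Y_{e_1}\cdots Y_{e_n}]\big|,$$
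where the sum is over tuples with connected intersection graph.

Expand $\mathbb E R^q$ as a sum over $q$-tuples. By independence, each term factors over the components of the intersection graph. These components form a partition $\pi$ of $[q]$. Taking absolute values, and dropping the requirement that different components use disjoint vertices, gives
$$\mathbb E R^q\le\sum_{\pi}\prod_{P\in\pi}c_{|P|}
=q!\sum_{j\ge1}\frac1{j!}\sum_{\substack{n_1+\dots+n_j=q\\ n_i\ge1}}\ \prod_{i=1}^j\frac{c_{n_i}}{n_i!}
\le\frac{q!}{z^q}\exp\Big(\sum_{n=1}^q\frac{c_nz^n}{n!}\Big).\tag{4}$$
We will show that the last sum is $o(q)$.

**One tuple.** Let $\eta_v=\max(\xi_v,p)\le1$. Then $\mathbb E\eta_v\le2p$ and $|Y_e|\le(k+1)\prod_{v\in e}\eta_v$. So, with $K=(k+1)2^k$,
$$\mathbb E|Y_{e_1}\cdots Y_{e_n}|\le K^np^{|e_1\cup\dots\cup e_n|}=K^n\prod_{i=1}^n p^{|e_i\setminus U_i|},\qquad U_i=\bigcup_{j<i}e_j. \tag{5}$$

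**The terms $n=1,2$.** The definition of $Y_e$ gives $\mathbb E[Y_e\mid\xi_v]=0$ for every $v$. Hence $c_1=0$, and $\mathbb E[Y_eY_f]=0$ unless $|e\cap f|\ge2$. For each $e$, sum (5) over such $f$, using Lemma 2 with $U=e$ and $J$ ranging over the pairs in $e$. This gives
$$c_2\le K^2p^ke(H)\binom k2C(L+k)^{r-2}=O(s^2/L).$$

**The terms $3\le n\le q$.** A connected graph on $[n]$ contains one of the $n^{n-2}$ trees on $[n]$. Fix a tree, and relabel so that each $i\ge2$ has a neighbour $i'<i$. Given $e_1,\dots,e_{i-1}$, apply Lemma 2 with $U=U_i$ and $J=\{v\}$ for each $v\in e_{i'}$:
$$\sum_{e_i:\ e_i\cap e_{i'}\ne\emptyset}w_{e_i}\,p^{|e_i\setminus U_i|}\le kC(L+kn)^{r-1}.$$
Using (5) and summing over $e_n,e_{n-1},\dots,e_1$ in turn, we get
$$c_n\le n^{n-2}K^n\cdot Cp^kN^r\big(kC(L+kn)^{r-1}\big)^{n-1}.$$
In one of the last $n-1$ factors use $L+kn\le k2^nL$, and in the others use $L+kn\le k(L+q)$. Since $n^{n-2}\le3^nn!$ and $p^kN^rL^{r-1}=s^2$, there is a constant $K_1=K_1(k,C)$ such that
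$$c_n/n!\le K_1^n\,s^2\,(L+q)^{(r-1)(n-2)}.$$

**Conclusion.** By (2), $\theta=K_1z(L+q)^{r-1}\to0$. Therefore
$$\sum_{n=1}^q\frac{c_nz^n}{n!}=O(z^2s^2)\Big(\frac1L+\sum_{n\ge3}\theta^{n-2}\Big)=o(q).$$
As $q$ is even, Markov's inequality and (4) give
$$\mathbb P(|R|\ge a)\le\Big(\frac q{az}\Big)^q\exp(o(q))=3^{-q}\exp(o(q))\le\exp(-q).\qquad∎$$

## 4. The linear term

Let $Z=\sum_v\beta_v(\xi_v-p)$, where
$$\beta_v=p^{k-1}d(v)\quad\text{(binomial case)},\qquad \beta_v=p^{k-1}(d(v)-\bar d)\quad\text{(uniform case)}.$$
In both cases $\operatorname{Var}Z=V$ and $|\beta_v|\le CL^{r-1}$. Thus $V\le C^2s^2$, and
$$I:=\frac{a^2}{2V}=\Theta(a^2/s^2)\to\infty .$$

In the uniform case, put $M=\sum_v\xi_v$ and define the events
$$W_+=\{m\le M\le m+\sqrt m\},\qquad W_-=\{m-\sqrt m\le M\le m\}.$$
We use the following observation.

**(∗)** *If the $\xi_v$ are independent indicators whose means are at most $2/3$ and sum to $m$, then each of $W_\pm$ has probability at least $1/3$.*

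Indeed, $m/3\le\operatorname{Var}M\le m$ and $m\to\infty$. So the central limit theorem applies, and a standard normal variable lies in $[0,1]$ with probability greater than $0.34$.

**Lemma 4.** *We have $\mathbb P(Z\ge a)=\exp(-(1+o(1))I)$. In the uniform case the same estimate holds for $\mathbb P(Z\ge a,\,W_+)$ and $\mathbb P(Z\ge a,\,W_-)$. All of this also holds for $-Z$.*

*Proof.* For $\lambda=\Theta(a/V)$ put $u_v=\lambda\beta_v(\xi_v-p)$ and $h=\lambda^2V$. Then
$$\mathbb E u_v=0,\qquad \sum_vu_v=\lambda Z,\qquad \sum_v\mathbb E u_v^2=h\to\infty .$$
By (2), $u_v=o(1)$ uniformly over all vertices and outcomes.

For the upper bound take $\lambda=a/V$. Since $\mathbb E\exp(u_v)=1+(\frac12+o(1))\mathbb E u_v^2$, Markov's inequality gives
$$\mathbb P(Z\ge a)\le\exp\big(-\lambda a+(\tfrac12+o(1))h\big)=\exp(-(1+o(1))I).$$

For the lower bounds fix $\varepsilon>0$ and take $\lambda=(1+\varepsilon)a/V$. Let $\mathbb Q$ be the probability measure with density $\rho=\prod_v(1+u_v)$ with respect to $\mathbb P$. Under $\mathbb Q$ the $\xi_v$ are independent, with means
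$$p+p(1-p)\lambda\beta_v=(1+o(1))p .$$
In the uniform case $\sum_v\beta_v=0$, so these means sum to $m$, and (∗) gives $\mathbb Q(W_\pm)\ge1/3$.

We have $\mathbb E_{\mathbb Q}u_v=\mathbb E u_v^2$ and $\mathbb E_{\mathbb Q}u_v^2=(1+o(1))\mathbb E u_v^2$. So under $\mathbb Q$, both $\sum u_v$ and $\sum u_v^2$ have mean $(1+o(1))h$ and variance $O(h)$. Let $G$ be the event that both sums are within $h^{2/3}$ of their $\mathbb Q$-means. Chebyshev's inequality gives $\mathbb Q(G)\to1$. On $G$,
$$Z=(1+o(1))\lambda V\ge a,\qquad \log\rho=\sum_v u_v-(\tfrac12+o(1))\sum_v u_v^2=(\tfrac12+o(1))h .$$
Hence every event $W$ with $\mathbb Q(W)\ge1/3$ satisfies
$$\mathbb P(Z\ge a,\,W)\ge\mathbb E_{\mathbb Q}\big[\rho^{-1}\mathbf 1_{G\cap W}\big]\ge\tfrac14\exp\big(-((1+\varepsilon)^2+o(1))I\big).$$
Take $W$ to be the whole space or $W_\pm$, and let $\varepsilon\to0$. For $-Z$, replace $\beta_v$ by $-\beta_v$. ∎

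## 5. Proof of Theorem 1

Fix $\varepsilon\in(0,1/2)$. By Lemma 3,
$$\gamma:=\mathbb P(|R|\ge\varepsilon a)\le\exp(-\omega(I)).$$

**Binomial model.** By (3), $D=Z+R$. Therefore
$$\mathbb P(\pm Z\ge(1+\varepsilon)a)-\gamma\ \le\ \mathbb P(\pm D\ge a)\ \le\ \mathbb P(\pm Z\ge(1-\varepsilon)a)+\gamma .$$
Apply Lemma 4 and let $\varepsilon\to0$.

**Uniform model.** The mean is
$$\mu_m=\mathbb E X(B_m)=e(H)\prod_{i=0}^{k-1}\frac{m-i}{N-i}=\mu+O(\mu/m)=\mu+O(L^{r-1}).$$
By (3),
$$X(B_p)-\mu_m=Z+R+\big[p^{k-1}\bar d\,(M-m)+\mu-\mu_m\big].\tag{6}$$
On $W_+\cup W_-$ the bracket is $O(L^{r-1}\sqrt m)=O(s)$, so its absolute value is at most $\varepsilon a$.

Given $M=j$, the set $B_p$ is a uniformly random $j$-set. Since $X$ is increasing under inclusion, the conditional probability of $F=\{X(B_p)-\mu_m\ge a\}$ given $M=j$ is nondecreasing in $j$. At $j=m$ it equals $\mathbb P(D\ge a)$. Using (∗), we get
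$$\mathbb P(F\cap W_-)\le\mathbb P(F\mid W_-)\le\mathbb P(D\ge a)\le\mathbb P(F\mid W_+)\le3\,\mathbb P(F\cap W_+).$$
Together with (6), this gives
$$\mathbb P(Z\ge(1+2\varepsilon)a,\ W_-)-\gamma\ \le\ \mathbb P(D\ge a)\ \le\ 3\,\mathbb P(Z\ge(1-2\varepsilon)a)+3\gamma .$$
Apply Lemma 4 and let $\varepsilon\to0$.

For the lower tail take $F=\{X(B_p)-\mu_m\le-a\}$, whose conditional probability is nonincreasing in $j$. The same argument applies with $-D$ and $-Z$ in place of $D$ and $Z$, and with $W_+$ and $W_-$ exchanged. ∎

## 6. Remarks on the range

Theorem 1 makes both improvements suggested in Remark 1 of [5], under the condition $L\to\infty$ that is already implicit in Theorem A.

That condition cannot simply be dropped. For three-term progressions in the binomial model with $p=N^{-0.55}$, we have $s=N^{1/8}$ and $s^{4/3}=N^{1/6}$. The count is asymptotically normal with standard deviation of order $N^{0.175}$ (see [6, §1]). So $\mathbb P(D\ge a)\to1/2$ throughout $s\ll a\ll s^{4/3}$, and (1) fails.

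For progressions in the binomial model with $p\to0$ and $L\to\infty$, [6, Theorem 1.1] shows that the upper tail ceases to be Gaussian at $a\asymp s^{4/3}\log^{2/3}(1/p)$. In that case the upper limit in Theorem 1 is sharp up to this logarithmic factor.
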